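# Degrees in preferential attachment graphs with an arbitrary edge-step function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Ribeiro and Sanchis proved a power law for the degrees of a preferential attachment graph in which a vertex is added at time $t$ with probability $f(t)$, for monotone regularly varying $f$. We treat every $f$ and every degree. We determine the expected degree counts up to a total error $O(\log t)$ and prove concentration on the scale of the square root of the mean. We also characterise the functions $f$ for which the degree distribution converges. Under a square-summability condition, the counts of all degrees up to $K$ are close in total variation to independent Poisson variables, and we find the exact range of $K$ for which this holds.

## 1. Introduction

### The model

Let $f:\mathbb N\to[0,1]$, with the convention $f(1)=1$. At time 1 there is one vertex, labelled 1, carrying a loop. At step $s\ge2$:

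- with probability $f(s)$, a vertex labelled $s$ is added and joined to a vertex chosen proportionally to degree;
- otherwise, an edge is added between two vertices chosen independently and proportionally to degree.

Let $D_t(u)$ be the degree of $u$ at time $t$, with $D_t(u)=0$ if $u$ is absent. Let $V_t$ be the number of vertices, $N_t(d)$ the number of degree $d\ge1$, and $N_t(A)=\sum_{d\in A}N_t(d)$. Put
$$F(t)=\sum_{s\le t}f(s),\qquad L(t)=\sum_{s\le t}\frac{f(s)}s\le1+\log t .$$
We write $B$ for the beta function.

### Previous results

Alves, Ribeiro and Sanchis [1] assume that $f$ is continuous, decreases to $0$, and is regularly varying of index $-\gamma$. For $0\le\gamma<1$ they show
$$N_t(d)/V_t\to p_\gamma(d):=(1-\gamma)B(2-\gamma,d),$$
and for $\gamma\ge1$ that the limit is $0$. Their bound on $\sup_d|\mathbb EN_t(d)-F(t)p_\gamma(d)|$ is at least of order $\sqrt{F(t)}$. Their bound on the fluctuations of $N_t(d)$ is of order $d\sqrt{F(t)}$. To my knowledge these are still the best results on degree counts for time-dependent $f$. Later work on the model, such as [2, 3], concerns diameter, clustering and cliques.

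More is known for special or related models.

- For constant $f$, the power law is due to Cooper and Frieze [10].
- For the preferential attachment tree, Brightwell and Luczak [8] proved $N_t(d)=\frac{4t}{d(d+1)(d+2)}+O(\sqrt{td^{-3}\log t}+\log t)$ simultaneously for all $d$.
- For the classical model, Peköz, Röllin and Ross [12] gave total variation bounds for the geometric approximation of a single degree. Resnick and Samorodnitsky [13] proved a central limit theorem for fixed degrees under linear vertex growth.
- Bloem-Reddy and Orbanz [7] and Bertoin [5] studied sublinear arrival rates, and the resulting power laws, in Simon-type models that are updated after every single draw.

### New results

Define
$$\phi(t)=t\prod_{s=2}^t\Big(1-\frac{f(s)}{2s}\Big),\qquad q_u=\frac{\phi(u)}{\phi(t)},\qquad \mu_t(d)=\sum_{u\le t}f(u)\,q_u(1-q_u)^{d-1}.$$
The first vertex has expected degree $2\phi(t)$. In Theorems 1 and 2, $C$ is an absolute constant.

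**Theorem 1 (all $f$, all degrees).** For every $f$ the following hold.

(a) $\displaystyle\sum_{d\ge1}|\mathbb EN_t(d)-\mu_t(d)|\le C\,L(t)$ for every $t$.

(b) For every $t$, $A\subset\mathbb N$ and $x>0$, with $m=\mathbb EN_t(A)$,
$$\operatorname{Var}N_t(A)\le2m,\qquad \mathbb P(|N_t(A)-m|\ge x)\le2\exp\Big(-\frac{x^2}{4m+4x/3}\Big).$$

(c) Almost surely, for all large $t$ and all $d\ge1$,
$$|N_t(d)-\mu_t(d)|\le C\big(\sqrt{\mu_t(d)\log t}+\log t\big).$$

For fixed $t$, let $Y_1,\dots,Y_t$ be independent. The variable $Y_u$ is $0$ with probability $1-f(u)$, and otherwise is geometric on $\{1,2,\dots\}$ with success probability $q_u$.

**Theorem 2 (independence).** For $1\le r<t$, let $\Delta(r,t)$ be the total variation distance between $(D_t(u))_{r<u\le t}$ and $(Y_u)_{r<u\le t}$. For every $f$,
$$\Delta(r,t)^2\le C\Big(\frac{\log^2(2r)}r+\sum_{r<u\le t}\frac{f(u)^2}u\Big).$$
Conversely, if $f$ is nonincreasing and $\sum f(u)^2/u=\infty$, then $\liminf_{t}\Delta(r,t)\ge1/20$ for every $r$.

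**Theorem 3 (Poisson approximation).** Let $f_j^*=\max_{2^j<u\le2^{j+1}}f(u)$, and assume $\sum_j(f_j^*)^2<\infty$. For $K=K(t)\ge1$,
$$d_{TV}\Big((N_t(d))_{d\le K},\ \bigotimes_{d\le K}\mathrm{Poi}(\mu_t(d))\Big)\to0\quad\text{if and only if}\quad K=o(\phi(t)).$$

For monotone or regularly varying $f$, the hypothesis is equivalent to $\sum f(u)^2/u<\infty$. It holds whenever $\gamma>0$, and the range is then $K=o(t)$. It also holds for $f(t)\sim(\log t)^{-c}$ with $c>1/2$. The theorem is an analogue of that of Arratia, Barbour and Tavaré [4] for the Ewens sampling formula.

**Theorem 4 (exact condition for a limit law).** Suppose $F(t)\to\infty$. The following are equivalent.

(a) $N_t(1)/V_t$ converges in distribution.

(b) $F$ is regularly varying of some index $\sigma$, and $F(t)/t$ has a limit $p$.

(c) For some $\rho\ge0$, almost surely $N_t(d)/V_t\to\rho B(\rho+1,d)$ for every $d$.

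In that case $\rho=2\sigma/(2-p)$.

**Corollary 5 (regular variation).** Let $f(t)=t^{-\gamma}\ell(t)\to0$, with $\ell$ slowly varying and $0\le\gamma<2$. Let $1\le d=d(t)=o(\phi(t))$ and $s=\min\{u:\phi(u)\ge\phi(t)/d\}$. Then
$$\mu_t(d)\sim sf(s)\,d^{1-\gamma}B(2-\gamma,d).$$
If $\mu_t(d)/L(t)\to\infty$, then $N_t(d)/\mu_t(d)\to1$ in probability and
$$\frac{N_t(d)-\mathbb EN_t(d)}{\sqrt{\mu_t(d)}}\Rightarrow\mathcal N(0,1).$$
If $\gamma>0$, then $L$ is bounded, and $\mu_t(d)\sim t^{1-\gamma}\ell(t/d)B(2-\gamma,d)$ for all $d=o(t)$.

### Comparison with [1]

Take $f(t)=t^{-\gamma}$ with $0<\gamma<1$.

| | Stated in [1] | This paper |
|---|---|---|
| Error in the mean | $t^{(1-\gamma)/2}$ for each $d$, centred at $Fp_\gamma$ | $O(1)$ summed over $d$, centred at $\mu_t$ |
| Fluctuation scale | $d\sqrt{F(t)}$ | $\sqrt{\mathbb EN_t(d)}$, which is sharp |
| Range where $N_t(d)\sim F(t)p_\gamma(d)$ | $d=o(t^{(1-\gamma)/(6-2\gamma)})$ | exactly $d=o(t^{(1-\gamma)/(2-\gamma)})$ |
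| Joint law of the counts | not treated | independent Poisson up to any $K=o(t)$ |

At the threshold $d\sim xt^{(1-\gamma)/(2-\gamma)}$, Theorem 3 and Corollary 5 give $N_t(d)\Rightarrow\mathrm{Poi}(\Gamma(2-\gamma)x^{\gamma-2})$.

The change of centring is necessary. For this $f$ we have $q_u\ge u/t$ for all $u$, and $q_u\ge(u/t)(1+t^{-\gamma}/4)$ for $u\le t/2$. Theorem 1(a) therefore gives
$$\mathbb EN_t(1)-F(t)p_\gamma(1)\ge ct^{1-2\gamma}-O(1).$$
So the rate $t^{(1-\gamma)/2}$ in Theorem 1 of the arXiv version of [1] cannot hold for $\gamma<1/3$. This does not affect the limit law in [1], and no result of [1] is used below.

## 2. A product inequality

Expose the two ends of each new edge one after the other. In step $s+1$, the first end goes to $u\le s$ with probability $D_s(u)/2s$. Independently, the second goes to $u\le s$ with probability $(1-f(s+1))D_s(u)/2s$, and to $s+1$ with probability $f(s+1)$.

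Hence the degree of an existing vertex, or the total degree of a set of existing vertices, is a Markov chain. Its increment from state $k$ at time $s$ is the independent sum
$$\mathrm{Ber}\Big(\frac k{2s}\Big)+\mathrm{Ber}\Big((1-f(s+1))\frac k{2s}\Big).\tag{2.1}$$
Since $\phi(s+1)/\phi(s)=1+(2-f(s+1))/2s$, this chain divided by $\phi$ is a martingale. The same formula gives
$$(v/u)^{1/2}\le\phi(v)/\phi(u)\le v/u\qquad(u\le v).\tag{2.2}$$

The next lemma is modelled on the inequality of Carlen, Lieb and Loss [9] for random permutations.

**Lemma 6.** For nonnegative functions $g_1,\dots,g_t$,
$$\mathbb E\prod_{u\le t}g_u(D_t(u))\le\prod_{u\le t}\big(\mathbb E\,g_u(D_t(u))^2\big)^{1/2}.$$

*Proof.* For a probability vector $(p_u)$ and numbers $a_u\ge0$, we claim
$$\Big(\sum_up_ua_u\Big)^2\le\prod_u(1-p_u+p_ua_u^2).\tag{2.3}$$
Discard indices with $p_u=0$. Merge two pairs $(p,a)$ and $(p',a')$ into $\big(p+p',\frac{pa+p'a'}{p+p'}\big)$. The left side is unchanged. The product of the two old factors exceeds the new factor by
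$$pp'\Big[(a^2-1)(a'^2-1)+\frac{(a-a')^2}{p+p'}\Big]\ge pp'(aa'-1)^2\ge0.$$
When one pair remains, (2.3) is an equality. This proves the claim.

By continuity we may assume $g_u>0$. Let $\mathcal H_j$ be generated by the first $j$ exposed ends, and set $M_j(u)=\mathbb E[g_u(D_t(u))^2\mid\mathcal H_j]$. The conditional probability $p_u$ that the next end goes to $u$ depends only on which earlier ends went to $u$. By backward induction, the same is true of $M_j(u)$.

So, given $\mathcal H_j$, there are $a_u,b_u>0$ such that $M_{j+1}(u)=b_ua_u^2$ if the next end goes to $u$, and $M_{j+1}(u)=b_u$ otherwise. By (2.3),
$$\mathbb E\Big[\prod_uM_{j+1}(u)^{1/2}\,\Big|\,\mathcal H_j\Big]=\Big(\prod_ub_u^{1/2}\Big)\sum_up_ua_u\le\prod_uM_j(u)^{1/2}.$$
Comparing the final and initial values of this supermartingale proves the lemma. ∎

**Proof of Theorem 1(b).** Take $g_u(k)=e^{\theta\mathbf 1\{k\in A\}}$ with $\theta\in\mathbb R$. Then
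$$\mathbb Ee^{\theta N_t(A)}\le\exp\big(\tfrac m2(e^{2\theta}-1)\big).$$
The right side is the moment generating function of twice a $\mathrm{Poi}(m/2)$ variable. The two sides agree to first order at $\theta=0$, so comparing second-order terms gives the variance bound. The usual Chernoff bound for the Poisson law gives the tail bound. ∎

The same proof applies if only labels in a fixed set are counted.

## 3. Three lemmas on distances

Write $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$ for the Hellinger distance. It is a metric and does not increase under Markov kernels. Its square is jointly convex and subadditive over products. Also $d_{TV}\le h$, $h^2\le2$, and $h^2\le\mathrm{KL}\le\chi^2$.

Let $G_x$ be the geometric law on $\{1,2,\dots\}$ with mean $1+x$. If a law $P$ on $\mathbb N$ has hazard rates $r_k=P(k)/P[k,\infty)$, the chain rule for relative entropy gives
$$\mathrm{KL}(P\,\|\,G_x)\le\sum_kP[k,\infty)\frac{(r_k-q)^2}{q(1-q)},\qquad q=\frac1{1+x}.\tag{3.1}$$

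Consider an urn that starts with $a\ge4$ balls, one of them red. Each round is *single* or *double*, according to a deterministic schedule. We draw one ball, or two balls independently with replacement, and then add a copy of each drawn ball. Let $\pi$ be the law of the red count at the end, when there are $b$ balls.

**Lemma 7.** The law $\pi$ has mean $b/a$ and second moment at most $2(b/a)^2$. With $x=(b-a)/(a-1)$, for every schedule,
$$\|\pi-G_x\|_1\le \frac Ca,\qquad h(\pi,G_x)\le \frac{C\log a}a.$$

*Proof.* Suppose $k$ of $n$ balls are red. The probabilities of gaining $0,1,2$ red balls in two single rounds, minus those in one double round, are
$$c(k)\,(1,-2,1),\qquad c(k)=\frac{k(n-k)}{n^2(n+1)}.\tag{3.2}$$
Under single rounds, $k/n$ and $k(k+1)/(n(n+1))$ are martingales. By (3.2), under any schedule the first is a martingale and the second a supermartingale. This gives the moment statements.

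With single rounds only, we have Pólya's urn. Its red count with $n$ balls has law
$$\beta_n(k)=\binom{n-k-1}{a-2}\Big/\binom{n-1}{a-1},\qquad\beta_n[k,\infty)=\binom{n-k}{a-1}\Big/\binom{n-1}{a-1}.$$
Here $\binom mi=0$ for $m<i$.

*The error of one double round.* Let $\beta_n'$ be the result of applying a double round to $\beta_n$, and put $j=n-a+1$. By (3.2), $\beta_{n+2}-\beta'_n$ is the second backward difference of
$$c(k)\beta_n(k)=\frac{a-1}{n^2(n+1)}\;k\binom{n-k}{a-1}\Big/\binom{n-1}{a-1},$$
extended by $0$ to $k\le0$. For $k\ge2$, the second backward difference of $k\binom{n-k}{a-1}$ is $k\binom{n-k}{a-3}-2\binom{n-k+1}{a-2}$. So on the common support $1\le k\le j+2$, the relative error $e=1-\beta_n'/\beta_{n+2}$ is
$$e(1)=\frac1{n^2},\qquad e(k)=\frac{a-1}{nj(j+1)}\Big[\frac{k(a-2)}{n-k+1}-2\Big]\quad(k\ge2).$$
In particular $|e(2)|\le2/(n(j+1))$, while $\beta_{n+2}(2)\le(j+1)/n$.

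Put $\tau=\beta_{n+2}[3,\infty)=j(j+1)/(n(n+1))$. We use $k^2\le9\binom{k-1}2$ for $k\ge3$, and $\big(\frac{a-2}m\big)^2\binom m{a-2}\le2\binom{m-2}{a-4}$. Vandermonde's identity then gives
$$\sum_{k\ge3}\beta_{n+2}(k)\Big(\frac{k(a-2)}{n-k+1}\Big)^2\le\frac{18}{\binom{n+1}{a-1}}\sum_k\binom{k-1}2\binom{n-k-1}{a-4}=18\tau.$$
Hence $\sum_{k\ge3}\beta_{n+2}(k)e(k)^2\le22\tau/(j(j+1))^2$. By Cauchy–Schwarz, $\sum_{k\ge3}\beta_{n+2}(k)|e(k)|\le5/n^2$. Altogether,
$$\|\beta_n'-\beta_{n+2}\|_1\le\frac C{n^2},\qquad h(\beta_n',\beta_{n+2})\le\frac C{nj}.$$

*Summing the errors.* A single round maps $\beta_n$ to $\beta_{n+1}$, and later rounds do not increase either distance. By the triangle inequality,
$$\|\pi-\beta_b\|_1\le\sum_{n\ge a}\frac C{n^2}\le\frac {C'}a,\qquad h(\pi,\beta_b)\le\sum_{n\ge a}\frac C{n(n-a+1)}\le\frac{C'\log a}a.$$

*From $\beta_b$ to $G_x$.* These laws coincide if $b=a$. Otherwise apply (3.1) with $r_k=(a-1)/(b-k)$ and $q=(a-1)/(b-1)$:
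$$\begin{aligned}\mathrm{KL}(\beta_b\|G_x)&\le\frac{a-1}{b-a}\sum_k\beta_b[k,\infty)\frac{(k-1)^2}{(b-k)^2}\\&\le\frac{2\sum_k\binom k2\binom{b-k-2}{a-3}}{(b-a)(a-2)\binom{b-1}{a-1}}=\frac2{a(a-2)},\end{aligned}$$
since the last sum equals $\binom{b-1}a$. So both distances between $\beta_b$ and $G_x$ are $O(1/a)$. ∎

**Lemma 8.** Let $x\ge0$, $y>0$ and $\eta=(x-y)/(1+y)$. Then $h^2(G_x,G_y)\le8\eta^2(1+y)/y$. If $x$ is random and $y$ is deterministic, then
$$\|\mathbb EG_x-G_y\|_1\le2|\mathbb E\eta|+4\mathbb E\eta^2.$$

*Proof.* By (3.1), $h^2(G_x,G_y)\le(x-y)^2/((1+x)y)$. This suffices if $1+x\ge(1+y)/2$. Otherwise $\eta^2\ge1/4$, and $h^2\le2$ suffices.

The generating function of $G_x$ is $\hat G_x(z)=z/(1+x(1-z))$. It satisfies $\hat G_x=\hat G_y-\eta\hat G_x(1-\hat G_y)$. Substituting this identity into itself gives
$$\hat G_x=\hat G_y-\eta\hat G_y(1-\hat G_y)+\eta^2\hat G_x(1-\hat G_y)^2.$$
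Take expectations and then the $\ell^1$ norm of the coefficients, which is submultiplicative. ∎

The next lemma is a form of the standard Hellinger-process bound [11, Ch. V].

**Lemma 9.** Let $(X_1,\dots,X_n)$ be discrete with law $P$. Let $P_i$ be the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$. For $Q=\bigotimes Q_i$ and $S=\sum_i\mathbb Eh^2(P_i,Q_i)$, we have $d_{TV}(P,Q)\le11\sqrt S$.

*Proof.* Assume $S\le1$. Put $W_i=\sqrt{Q_i(X_i)/P_i(X_i)}-1$. Given the past, $W_i$ has mean $-h^2(P_i,Q_i)/2$ and second moment at most $h^2(P_i,Q_i)$. Hence $\mathbb E\sum W_i^2\le S$ and $\mathbb E|\sum W_i|\le\sqrt S+S/2$.

With $\Pi=\prod(1+W_i)$ we have
$$(1-\Pi)_+\le\Big|\sum W_i\Big|+4\sum W_i^2.$$
This is trivial if some $W_i<-1/2$, and otherwise follows from $\log(1+w)\ge w-w^2$. Finally,
$$d_{TV}(P,Q)=\mathbb E(1-\Pi^2)_+\le2\mathbb E(1-\Pi)_+\le2\sqrt S+9S.\qquad∎$$

## 4. Proofs of Theorems 1 and 2

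### Conditioning on the younger vertices

We adapt the Pólya urn description of sequential models (see [7]). Fix $2\le u<t$, and let $R_s=\sum_{v\le u}D_s(v)$ for $s\ge u$. Let $\mathcal G_u$ record, for each end added in steps $u+1,\dots,t$, whether it goes to a label greater than $u$, and if so to which. The degrees $D_s(v)$ with $v>u$ are $\mathcal G_u$-measurable for $s\le t$, and hence so is $R_s$.

**Claim.** Given $\mathcal G_u$, vertex $u$ is present with probability $f(u)$. If it is present, $D_t(u)$ has the law $\pi$ of Lemma 7, with $a=2u$, $b=R_t$ and a $\mathcal G_u$-measurable schedule.

To see this, write the probability of a history as the product of the probabilities of its ends. For an end added in step $s+1>u$ that goes to $v\le u$, factor
$$\frac{D_s(v)}{2s}=\frac{R_s}{2s}\cdot\frac{D_s(v)}{R_s}.$$
After removing all $\mathcal G_u$-measurable factors, we are left with the probability of the first $u$ steps times the product of the ratios $D_s(v)/R_s$. This is the law of the first $u$ steps followed by an urn on the colours $1,\dots,u$, with zero, one or two draws per step. The claim follows.

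### The variance of $R_t$

By the martingale property, $\mathbb ER_t=2u/q_u$, and $X_s=R_s/2s$ satisfies
$$\mathbb EX_s=\frac{u\phi(s)}{s\phi(u)}\ge1-\sum_{u<v\le s}\frac{f(v)}{2v}.$$
By (2.1), the conditional variance of $R_{s+1}-R_s$ is at most $2X_s(1-X_s)+f(s+1)X_s$. By concavity, its expectation is at most $\mathbb EX_s\big(f(s+1)+\sum_{u<v\le s}f(v)/v\big)$. Summing the variances of the increments of $R_s/\phi(s)$ and using (2.2),
$$q_u^2\operatorname{Var}R_t\le\sum_{s=u}^{t-1}\Big(\frac us\Big)^{3/2}\Big(f(s+1)+\sum_{u<v\le s}\frac{f(v)}v\Big)\le CS_u,$$
where
$$S_u:=\sum_{v=u+1}^t\Big(\frac uv\Big)^{3/2}f(v)\le\frac{2u(t-u)}t .$$

Take $x=(R_t-2u)/(2u-1)$ and $y=1/q_u-1$ in Lemma 8. Then
$$\mathbb E\eta=\frac{1-q_u}{2u-1},\qquad\mathbb E\eta^2\le C\,\frac{S_u+(1-q_u)^2}{u^2}\le\frac {C'}u.\tag{4.1}$$

### Proof of Theorem 1(a) and (c)

The claim, Lemmas 7 and 8, and (4.1) give
$$\big\|\mathcal L(D_t(u)\mid u\text{ is present})-G_{1/q_u-1}\big\|_1\le C/u.\tag{4.2}$$
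This is trivial for $u=1$ and $u=t$. Multiplying by $f(u)$ and summing over $u$ proves (a).

For (c), apply (b) with $A=\{d\}$ and $x=C(\sqrt{m\log t}+\log t)$, where $C$ is chosen so that the failure probability is at most $2t^{-3}$. Only $d\le2t$ can occur. A union bound and the Borel–Cantelli lemma give (c) with $\mathbb EN_t(d)$ in place of $\mu_t(d)$. Part (a) lets us replace it by $\mu_t(d)$. ∎

For $u\ge2$, the first law in (4.2) is that of the chain (2.1) started from $1$ at time $u$. Neither this chain nor $q_u$ depends on $f(u)$, so the estimate for the chain also holds when $f(u)=0$.

### Proof of the upper bound in Theorem 2

Let $\varepsilon_u=\mathbb E\,h^2\big(\mathcal L(D_t(u)\mid\mathcal G_u),\mathcal L(Y_u)\big)$. Then $\varepsilon_t=0$, and $\varepsilon_u=f(u)\,\mathbb Eh^2(\pi,G_y)$ for $2\le u<t$. By (2.2), $y/(1+y)=1-q_u\ge(t-u)/2t$. Lemmas 7 and 8 and (4.1) now give
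$$\varepsilon_u\le Cf(u)\Big(\frac{\log^2(2u)}{u^2}+\frac{tS_u}{(t-u)u^2}\Big)\le \frac{C'f(u)}u.\tag{4.3}$$

Let $W\subset\{2,\dots,t\}$, and reveal the degrees in $W$ in decreasing order of label. By convexity of $h^2$, conditioning on less than $\mathcal G_u$ cannot increase $\varepsilon_u$. So Lemma 9 gives
$$d_{TV}\big((D_t(u))_{u\in W},(Y_u)_{u\in W}\big)\le11\Big(\sum_{u\in W}\varepsilon_u\Big)^{1/2}.\tag{4.4}$$

Take $W=\{r+1,\dots,t\}$. The first term in (4.3) sums to $O(\log^2(2r)/r)$. For $u\le t/2$, the second term sums to at most a constant times
$$\sum_{r<u<v\le t}\frac{f(u)^2+f(v)^2}{u^{1/2}v^{3/2}}\le4\sum_{r<u\le t}\frac{f(u)^2}u.$$
For $u>t/2$, it sums to at most a constant times
$$\frac1t\sum_{r<u<t}f(u)\cdot\frac1{t-u}\sum_{v=u+1}^tf(v)\le\frac2t\sum_{r<u\le t}f(u)^2.$$
Here we used Cauchy–Schwarz and Hardy's inequality for the sequence $f(t),f(t-1),\dots,f(r+1)$. ∎

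### Proof of the lower bound in Theorem 2

Let $P$ and $Q$ be the laws of $(D_t(u))_{u>r}$ and $(Y_u)_{u>r}$, with coordinates $y_u$. Define
$$\xi_u=f(u)-q_uy_u,\qquad\delta_u=-\frac1{2u}\sum_{v>u}\frac{q_u}{q_v}\,\xi_v .$$
Under $P$ we have $q_uR_t/2u=1-\delta_u$, because $\mathbb ED_t(v)=f(v)/q_v$ and the total degree is deterministic. Condition on $(y_v)_{v>u}$.

- Under $Q$, $\xi_u$ has mean $0$ and variance $f(u)(2-q_u-f(u))\le2f(u)$.
- Under $P$, by the claim and Lemma 7, $\xi_u$ has mean $f(u)\delta_u$. Its variance is at most $2f(u)$ when $\delta_u\ge0$.

Let $U=\{u:r<u\le t/8,\ uf(2u)\ge C_0\}$, where $C_0$ is a large constant, and put $w_u=\sqrt{f(2u)/(32u)}$. For $u\in U$, keeping only the terms $u<v\le2u$ and using (2.2) gives
$$\operatorname{Var}_Q(2u\delta_u)\ge uf(2u)/8=(2uw_u)^2.$$

A geometric variable $Z$ with success probability $q$ has $\mathbb E(qZ-1)^2=1-q$ and $\mathbb E(qZ-1)^4\le9(1-q)$. Hence $\mathbb E|qZ-1|^3\le3(1-q)$, which implies $\mathbb E_Q|\xi_v|^3\le12\operatorname{Var}_Q\xi_v$. Since $q_u/q_v\le1$, the Berry–Esseen error for $2u\delta_u$ is $O(C_0^{-1/2})$. So, for large $C_0$,
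$$Q(\delta_u\ge w_u)\ge1/10\qquad(u\in U).$$

Put $I_u=\mathbf 1\{\delta_u\ge w_u\}$ and
$$\Lambda=\sum_{u\in U}f(u)w_u^2,\qquad A=\sum_{u\in U}f(u)w_u^2I_u,\qquad T=\sum_{u\in U}w_uI_u\xi_u.$$
We have $\Lambda\to\infty$ as $t\to\infty$. Indeed $\sum f(u)f(2u)/u$ diverges by monotonicity, and its terms with $uf(2u)<C_0$ have a finite sum. Since $0\le A\le\Lambda$ and $\mathbb E_QA\ge\Lambda/10$, we get $Q(A\ge\Lambda/20)\ge1/20$.

Under $Q$, $T$ is a sum of martingale differences with variance at most $2\Lambda$. Under $P$, it is such a sum plus a compensator that is at least $A$. By Chebyshev's inequality, the event $\{A\ge\Lambda/20,\ T\le\Lambda/40\}$ has $P$-probability $O(1/\Lambda)$ and $Q$-probability at least $1/20-O(1/\Lambda)$. ∎

## 5. Proof of Theorem 3

We first pass from independent degrees to Poisson counts, using the Charlier–Parseval method (compare [14]).

**Lemma 10.** Let $X_1,\dots,X_n$ be independent with values in $\{0,\dots,K\}$. For $1\le k\le K$ put
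$$p_{ik}=\mathbb P(X_i=k),\qquad \lambda_k=\sum_ip_{ik},\qquad N_k=\#\{i:X_i=k\}.$$
Let $T=\sum_i\sum_{k:\lambda_k>0}p_{ik}^2/\lambda_k$. Then $h^2\big(\mathcal L(N_1,\dots,N_K),\bigotimes_k\mathrm{Poi}(\lambda_k)\big)\le8T^2$.

*Proof.* We may assume $0<T\le1/2$ and all $\lambda_k>0$. The Charlier polynomials $C_m$, defined by
$$\sum_mC_m(N)\frac{z^m}{\sqrt{m!}}=\Big(1+\frac z{\sqrt\lambda}\Big)^Ne^{-z\sqrt\lambda},$$
form an orthonormal basis of $L^2(\mathrm{Poi}(\lambda))$. Let $c_m$, for multi-indices $m$, be the coefficients of the likelihood ratio in the product basis. By independence,
$$\Psi(z):=\sum_mc_m\frac{z^m}{\sqrt{m!}}=\prod_i(1+w_i(z))e^{-w_i(z)},\qquad w_i(z)=\sum_k\frac{p_{ik}z_k}{\sqrt{\lambda_k}}.$$
Thus $c_0=1$, $c_m=0$ for $|m|=1$, and $\chi^2=\sum_{|m|\ge2}c_m^2$.

Let $\zeta$ be a standard complex Gaussian vector, so that the monomials $\zeta^m/\sqrt{m!}$ are orthonormal. The variables $|w_i(\zeta)|^2$ are exponential, with means summing to $T$. Set $\theta^2=1/(2T)\ge1$. The inequality $|(1+w)e^{-w}|^2\le e^{|w|^2}$ and Jensen's inequality give
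$$1+\theta^4\chi^2\le\mathbb E|\Psi(\theta\zeta)|^2\le\mathbb E\exp\Big(\theta^2\sum_i|w_i(\zeta)|^2\Big)\le\frac1{1-\theta^2T}=2.$$
Hence $h^2\le\chi^2\le4T^2$. ∎

**Sufficiency.** Let $K=o(\phi(t))$ and fix $r=2^J$ with $J\ge1$. For $j\ge J$, apply Lemma 10 to the variables $Y_u\mathbf 1\{Y_u\le K\}$ with $2^j<u\le\min(2^{j+1},t)$. On this block $q_{\max}\le2q_{\min}$, so
$$T\le\sum_k\max_up_{uk}\le f_j^*\sum_kq_{\max}(1-q_{\min})^{k-1}\le2f_j^*.$$
The blocks are independent, so the squared Hellinger errors add up to at most $32\sum_{j\ge J}(f_j^*)^2$. Combine this with Theorem 2. The counts restricted to labels $u>r$ are within total variation distance
$$C\Big(\frac{\log^2(2r)}r+\sum_{j\ge J}(f_j^*)^2\Big)^{1/2}$$
of independent Poisson variables with means $\sum_{u>r}\mathbb P(Y_u=d)$, $d\le K$.

Adding the labels $u\le r$ changes these means by a total of at most $\sum_{u\le r}Kq_u\le r^2K/\phi(t)$, which tends to $0$.

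It remains to treat the actual vertices $u\le r$. Fix $s\ge r$. The chain (2.1) is stochastically increasing in its starting state, and a present vertex $u\le r$ has $D_s(u)\ge1$. By (4.2), applied at time $s$,
$$\mathbb P(1\le D_t(u)\le K\text{ for some }u\le r)\le r\Big(\frac{Ks}{\phi(t)}+\frac Cs\Big).$$
Let $t\to\infty$, then $s\to\infty$, then $J\to\infty$.

**Necessity.** Suppose $K\ge2\epsilon\phi(t)$ along a subsequence. Let $M$ be the number of vertices with degree in $(\epsilon\phi(t),2\epsilon\phi(t)]$. The contribution of $u=1$ to the mean of its Poisson counterpart tends to $e^{-\epsilon}-e^{-2\epsilon}$. So that mean is eventually at least some $\lambda>0$.

Let $\psi(k)=k(k+1)\cdots(k+11)$, so that $\psi(k+1)-\psi(k)=12\psi(k)/k$. A step of (2.1) multiplies the expectation of $\psi$ by at most
$$\Big(1+\frac{12}{2s}\Big)\Big(1+\frac{12(1-f(s+1))}{2s}\Big)\le\Big(\frac{\phi(s+1)}{\phi(s)}\Big)^{12}e^{6/s^2}.$$
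Thus $\mathbb ED_t(u)^{12}\le Cq_u^{-12}$. By Markov's inequality and (2.2), $\mathbb P(D_t(u)>\epsilon\phi(t))\le C_\epsilon^2u^{-6}$. Lemma 6 then yields
$$\mathbb P(M\ge n)\le\sum_{u_1<\dots<u_n}\prod_{i=1}^n\frac{C_\epsilon}{u_i^{3}}\le\prod_{i=1}^n\sum_{u\ge i}\frac{C_\epsilon}{u^3}\le\frac{(2C_\epsilon)^n}{(n!)^2}.$$
For a large fixed $n$ this is strictly less than $e^{-\lambda}\lambda^n/n!$, which is a lower bound for the corresponding Poisson probability. So the total variation distance does not tend to $0$. ∎

## 6. Proof of Theorem 4

We use standard facts on regular variation from [6, §§1.5–1.6]: closure under composition and inversion, Potter's bounds, and the converse half of Karamata's theorem. The last says that if $H$ is positive and locally integrable on $[1,\infty)$ and $xH(x)/\int_1^xH\to\rho+1\in(0,\infty)$, then $H$ is regularly varying of index $\rho$.

**Step 1: reduction to $\mu_t$.** Fix $d$. The count $Z_t=N_t([d,\infty))$ is nondecreasing in $t$. The function $m(t)=\mathbb EZ_t+F(t)$ lies between $F$ and $2F$, and its increments are at most $3$.

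Let $t_k$ be the first time at which $m\ge k^2$. Theorem 1(b), Chebyshev's inequality and the Borel–Cantelli lemma give $Z_{t_k}-\mathbb EZ_{t_k}=o(k^2)$ almost surely. Since $\mathbb EZ_{t_{k+1}}-\mathbb EZ_{t_k}=O(k)$, monotonicity gives $Z_t-\mathbb EZ_t=o(F(t))$ almost surely.

In particular $V_t\sim F(t)$. Also $L(t)=o(F(t))$, so Theorem 1(a) gives
$$\frac{N_t(d)}{V_t}-\frac{\mu_t(d)}{F(t)}\to0\quad\text{almost surely.}\tag{6.1}$$

**Step 2: (b) implies (c).** Let $H(x)=\sum_{u:\phi(u)\le x}f(u)$, so that $F=H\circ\phi$. Let $\nu_t$ be the probability measure giving mass $f(u)/F(t)$ to $q_u$. Then
$$\nu_t[0,\lambda]=\frac{H(\lambda\phi(t))}{H(\phi(t))},\qquad\frac{\mu_t(d)}{F(t)}=\int\lambda(1-\lambda)^{d-1}\,\nu_t(d\lambda).$$
If $H$ is regularly varying of index $\rho$, then $\nu_t$ converges weakly to the law with distribution function $\lambda^\rho$ on $(0,1]$. For $\rho=0$ this is the point mass at $0$. With (6.1), this gives (c).

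If $F(t)/t\to p$, summation by parts gives $\sum_{t<s\le xt}f(s)/s\to p\log x$ for $x>1$. So $\phi$ is regularly varying of index $1-p/2>0$. In that case $F$ is regularly varying of index $\sigma$ if and only if $H$ is regularly varying of index $2\sigma/(2-p)$. Thus (b) implies (c), and (c) clearly implies (a).

**Step 3: (a) implies (b).** By (6.1), $\mu_t(1)/F(t)$ converges to some $c\in[0,1]$. We have
$$F(t)-\mu_t(1)=\frac1{\phi(t)}\int_1^{\phi(t)}H(x)\,dx.$$
The function $H$ is constant on $[\phi(t),\phi(t+1))$, and $\phi(t+1)/\phi(t)\to1$. Hence $\int_1^xH\big/(xH(x))\to1-c$.

If $c=1$, then $\int_1^xH$ grows faster than every power of $x$. This is impossible, since $H(x)\le x^2$ by (2.2). So $c<1$, and $H$ is regularly varying of index $\rho=c/(1-c)$.

By Step 2, it remains to show that $F(t)/t$ converges. The definition of $\phi$ gives
$$\frac s{\phi(s)}-\frac{s-1}{\phi(s-1)}=\frac{f(s)}{2\phi(s)}.$$
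Summing over $2\le s\le t$,
$$\frac{2t}{F(t)}=\frac{\phi(t)}{H(\phi(t))}+\int\lambda^{-1}\,\nu_t(d\lambda).$$
If $\rho\le1$, the integral tends to infinity by weak convergence and truncation, so $F(t)/t\to0$.

If $\rho>1$, the first term tends to $0$. Potter's bounds give $\nu_t[0,\lambda]=O(\lambda^{\rho'})$ uniformly in $t$, for some $\rho'>1$. So $\lambda^{-1}$ is uniformly integrable, and $2t/F(t)\to\rho/(\rho-1)$. ∎

## 7. Proof of Corollary 5

Here constants may depend on $f$. Since $f\to0$, $\phi$ is regularly varying of index $1$. We have $s\to\infty$ and $dq_s\to1$. Passing to subsequences, we may assume that $d$ is constant or that $d\to\infty$.

**The mean.** With $u=\lceil sx\rceil$,
$$\mu_t(d)=\frac{sf(s)}d\int_0^\infty\frac{f(u)}{f(s)}\,(d\,q_u)(1-q_u)^{d-1}\mathbf 1\{u\le t\}\,\mathrm dx.$$
For constant $d$, the integrand converges almost everywhere to $x^{1-\gamma}(1-x/d)^{d-1}\mathbf 1\{x<d\}$. For $d\to\infty$, it converges to $x^{1-\gamma}e^{-x}$.

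The function $f\phi$ is regularly varying of index $1-\gamma>-1$. By Potter's bounds, the integrand is at most $Cx^{-\alpha}$ on $(0,1]$ for some $\alpha<1$. On $(1,\infty)$ it is at most $Cx^2e^{-\sqrt x}$, because $dq_u\ge\sqrt x$ by (2.2). So dominated convergence applies.

The limiting integrals are $d^{2-\gamma}B(2-\gamma,d)$ and $\Gamma(2-\gamma)$, and the first tends to the second as $d\to\infty$. This proves the formula for $\mu_t(d)$. If $\gamma>0$, then $L$ is bounded, $\phi(t)/t$ has a positive limit and $s\sim t/d$, which gives the last assertion of the corollary.

**The fluctuations.** Assume $\mu:=\mu_t(d)$ satisfies $\mu/L(t)\to\infty$. Theorem 1(a) and (b) give $N_t(d)/\mu\to1$ in probability.

Fix a small $\epsilon>0$ and let $W=\{u\le t:\epsilon s<u\le s/\epsilon\}$. By the dominated convergence above, the labels in $W$ contribute $(\theta_\epsilon+o(1))\mu$ to $\mu$, where $\theta_\epsilon\to1$ as $\epsilon\to0$.

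Since $f\to0$, we have $\sum_{u\in W}f(u)/u\to0$. By (4.2)–(4.4), the number of vertices of degree $d$ in $W$ differs from $\sum_{u\in W}\mathbf 1\{Y_u=d\}$ by $o(1)$, both in total variation and in mean. The latter is a sum of independent Bernoulli variables whose parameters tend to $0$ uniformly. After centring and dividing by $\sqrt\mu$, it converges to $\mathcal N(0,\theta_\epsilon)$.

By Theorem 1(b) for the labels outside $W$, and by (4.2), the remaining count has variance at most
$$2(1-\theta_\epsilon+o(1))\mu+CL(t).$$
Letting $t\to\infty$ and then $\epsilon\to0$ proves the central limit theorem. ∎
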